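\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tW}{\widetilde{W}}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\stated}[2]{\medskip\noindent{\bfseries Theorem #1.} {\em #2}\medskip}

\begin{document}
\title[Hurwitz classification in affine Coxeter groups]{Hurwitz classification of reflection factorizations in affine Coxeter groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the reflection factorizations of an arbitrary element of an affine Coxeter group, of any length, under the Hurwitz action. The orbit is determined by the subgroup generated by the factors and by their conjugacy classes in this subgroup. For shortest factorizations the subgroup alone suffices. We deduce a conjecture of Lewis for all the complex reflection groups $G(de,e,n)$. The proof is an induction in which a factor is put in place by elementary transformations and then deleted. An Appendix contains a geometric version of a lemma of Wegener and Yahiatene.
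\end{abstract}
\maketitle

\section{Introduction}

Let $G$ be a group generated by reflections. We regard a tuple $F=(t_1,\dots,t_m)$ of reflections of $G$ as a factorization of its product $\pi(F)=t_1\cdots t_m$. The braid group acts on these tuples by the \emph{Hurwitz moves}
$$(\dots,t_i,t_{i+1},\dots)\longmapsto(\dots,t_it_{i+1}t_i^{-1},t_i,\dots),$$
and we write $F\sim F'$ for tuples in the same orbit. The problem of classifying the orbits goes back to the work of Hurwitz on branched coverings. The moves preserve the product, the subgroup $\ip{F}$ generated by the entries, and the \emph{type} of $F$, by which we mean the multiset of $\ip{F}$-conjugacy classes of its entries.

Lewis \cite{Le} conjectured that these invariants separate the orbits in finite complex reflection groups. For real groups, see \cite{Kl} and \cite{Be} for symmetric and dihedral groups, \cite{LR} and \cite{DL} for parabolic quasi-Coxeter elements, and \cite{We3} for types $B$ and $D$. In the family $G(de,e,n)$ the conjecture was proved for Coxeter elements in \cite{Le} and for shortest factorizations in \cite{LW}. The latter article also finds counterexamples in some exceptional complex groups.

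Lewis and Reiner \cite[\S6]{LR} asked whether their classification extends to affine Weyl groups. The orbits there are known for Coxeter elements \cite{WY} and for shortest factorizations of parabolic quasi-Coxeter elements \cite{We1}. The affine symmetric group is the subject of the recent preprint \cite{We2}. In this paper we treat all affine types, all elements and all lengths.

\stated{I}{Two tuples of reflections in an affine Coxeter group are Hurwitz equivalent if and only if they have the same product, generate the same subgroup and have the same type.}

For shortest factorizations the last invariant is superfluous:

\stated{II}{Two shortest reflection factorizations of an element of an affine Coxeter group are Hurwitz equivalent if and only if they generate the same subgroup.}

By passing to quotients of the affine symmetric group we also settle the conjecture of Lewis for the whole infinite family:

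\stated{III}{Two tuples of reflections in $G(de,e,n)$ are Hurwitz equivalent if and only if they have the same product, generate the same subgroup and have the same type.}

The scheme of the proof resembles that of the derived classification of gentle algebras with two cycles by Avella-Alaminos \cite{AA}. There an algebra is written as an array, and the elementary transformations move one entry of the array at a time. The classification is obtained by deleting a vertex, applying induction, and following the deleted vertex through the transformations. Here a factor takes the place of the vertex. If the product has no fixed point, the factor to be deleted is one of two parallel reflections, and the remaining factors may generate a proper subgroup. We slide the parallel pair around these factors and compute how they change. An argument one prime at a time then shows that these changes suffice to make the subgroups agree.

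Several ingredients have earlier sources. Reduction to pairs of equal factors is used in \cite{Ka} and \cite{LR}, and induction through a common last factor in \cite{DL}. The slides are an algebraic form of point pushing on a surface. Blocks of diagonal reflections are moved in a similar way in \cite{Le}, where factorizations are also lifted to the affine symmetric group. Lemma \ref{lift} adapts a counting argument of Gasch\"utz \cite{Ga}. Finite Weyl groups are reflection subgroups of affine ones, so we have to treat them as an intermediate step. We do not consider $H_3$ and $H_4$.

Section \ref{prel} contains the notation and the previous results that we use. In Section \ref{normal} we give normal forms, and in Section \ref{trans} we describe the elementary transformations. Section \ref{red} contains the technical reductions. The three theorems are proved in Section \ref{proofs}.

\section{Preliminaries}\label{prel}

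We write $(X,Y)$ for the concatenation of two tuples, and we conjugate tuples entry by entry. Repeated Hurwitz moves give
\begin{equation}\label{block}
(X,Y)\sim\big(\pi(X)\,Y\,\pi(X)^{-1},\,X\big),\qquad (X,Y)\sim\big(Y,\,\pi(Y)^{-1}X\,\pi(Y)\big).
\end{equation}
A \emph{doubled pair} is a block $(u,u)$ with $u$ a reflection of order two. By \eqref{block} it can be moved to any position without changing any entry, and
\begin{equation}\label{pair}
(F,u,u)\sim(F,huh^{-1},huh^{-1})\qquad\text{for all }h\in\ip{F}.
\end{equation}

\begin{definition}
A tuple $F$ is \emph{full} in $G$ if $\ip{F}=G$. A reflection $t$ is \emph{removable} from $F$ if $F\sim(F_1,t)$ with $F_1$ full.
\end{definition}

If a full tuple is equivalent to one containing the doubled pair $(t,t)$, then $t$ is removable from it.

\begin{remark}\label{delete}
Let $F,F'$ be full, with the same product and type. If some $t$ is removable from both, the two tuples left after deleting $t$ are again full, with the same product and type. So in an induction on the length we may conclude that $F\sim F'$.
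\end{remark}

\subsection{Levels}\label{levels}
Let $\Phi$ be an irreducible reduced crystallographic root system spanning a Euclidean space $V$. Let $W$ be its Weyl group, $Q$ its root lattice and $\Lambda$ its coroot lattice. We normalize the shortest roots by $\ip{\gamma,\gamma}=2$ and the longest by $\ip{\gamma,\gamma}=2p$, where $p\in\{1,2,3\}$. If $p=1$, all roots are called long and none is called short. The coroots of the long roots generate $\Lambda$, and $p\Lambda\subseteq Q\subseteq\Lambda$.

Let $\tau_\lambda$ denote the translation by $\lambda$. The affine Weyl group is $\tW=W\ltimes\Lambda$, and a bar denotes the linear part. The reflections of $\tW$ are the $s_{\alpha,k}=\tau_{k\alpha^\vee}s_\alpha$, with wall $\ip{\alpha,x}=k$. We call the integer $k$ the \emph{level}. We have
$$\tau_\lambda s_{\alpha,k}\tau_\lambda^{-1}=s_{\alpha,k+\ip{\alpha,\lambda}},\qquad s_{\alpha,k}s_{\alpha,l}=\tau_{(k-l)\alpha^\vee}.$$
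Thus $s_{\alpha,k}$ and $s_{\alpha,l}$ are conjugate in $\tW$ if and only if $k-l\in\ip{\alpha,\Lambda}$. This subgroup is $2\Z$ if $\alpha$ is a long root in type $C_r$, where $C_1=A_1$ and $C_2=B_2$. It is $\Z$ in all other cases.

Let $F=(t_1,\dots,t_m)$ with $t_i=s_{\alpha_i,f_i}$. For $\nu\in\Z^m$ denote by $F+\nu$ the tuple with the same roots and with levels $f+\nu$. Put $\gamma_i=\bar t_m\cdots\bar t_{i+1}\alpha_i$. Moving translations to the right gives
\begin{equation}\label{product}
\pi(F+\nu)=\pi(F)\,\tau_{-\sum\nu_i\gamma_i^\vee}.
\end{equation}
We use the two lattices
$$N(F)=\Big\{\nu\in\Z^m:\sum\nu_i\gamma_i^\vee=0\Big\},\qquad R(F)=\Big\{x\in\Z^m:\sum x_i\alpha_i=0\Big\},$$
which depend only on the roots. The first consists of the changes of levels that preserve the product. We regard level vectors as linear forms on $\Z^m$, so they can be restricted to $R=R(F)$.

In a Coxeter group, every reflection is conjugate to an entry of any full tuple. Hence, if $\bar F$ is full in $W$, the $\alpha_i$ generate $Q$, the $\gamma_i$ generate $Q$, and the $\gamma_i^\vee$ generate $\Lambda$. In this case we put $\ind(F)=[\tW:\ip{F}]$, with the convention that every prime divides $\infty$.

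For a prime $\ell$, let $\Lambda_\ell=Q$ if $\ell=p$, and $\Lambda_\ell=\ell\Lambda$ otherwise. This is a proper $W$-stable sublattice of $\Lambda$ containing $\ell\Lambda$. For a coweight $y$ put
$$\tW(y,\ell)=\tau_yW\tau_y^{-1}\ltimes\Lambda_\ell\subsetneq\tW .$$
This group contains $s_{\gamma,k}$ exactly when $k\equiv\ip{\gamma,y}\pmod\ell$, or when $\ell=p$ and $\gamma$ is short.

\begin{lemma}\label{structure}
Let $K\subseteq\tW$ be generated by reflections.
\begin{enumerate}
\item There are $y\in V$ and integers $d_\gamma\ge0$, defined for the roots $\gamma$ of $\bar K$ and constant on $\bar K$-orbits, such that $s_{\gamma,k}\in K$ if and only if $k\in\ip{\gamma,y}+d_\gamma\Z$. The lattice $\Lambda_K$ of translations in $K$ is generated by the $d_\gamma\gamma^\vee$.
\item Suppose $\bar K=W$, and let $d(K)=d_\gamma$ for $\gamma$ long. Then $d_\beta\mid d(K)\mid p\,d_\beta$ for every root $\beta$. For a prime $\ell$ the following are equivalent: $\ell$ divides $[\tW:K]$; $\ell$ divides $d(K)$; $K\subseteq\tW(y,\ell)$; $K\subseteq\tW(y',\ell)$ for some coweight $y'$.
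\item If moreover $K=\ip{F}$ and $\ell\ne p$, these conditions hold if and only if $\ell$ divides $f|_R$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The group $K$ has a special point $y$, see \cite[V.3.10]{Bo}. This means that $K$ is the semidirect product of $\Lambda_K$ and the stabilizer of $y$. Define $d_\gamma$ by $\Lambda_K\cap\mathbb R\gamma=\Z d_\gamma\gamma^\vee$. This gives the description of the reflections. The stabilizer of $y$ and the translations by the $d_\gamma\gamma^\vee$ generate a group containing all these reflections, so they generate $K$.

(2) Take $\beta$ short and $\gamma$ long with $\ip{\beta,\gamma^\vee}=1$, so that $\ip{\gamma,\beta^\vee}=p$. Applying $1-s_\beta$ to $d_\gamma\gamma^\vee$ and $1-s_\gamma$ to $d_\beta\beta^\vee$ gives the divisibilities. The first condition implies the second because $d(K)\Lambda\subseteq\Lambda_K$. The second implies the third by the divisibilities. The remaining implications are clear.

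(3) The congruences $f_i\equiv\ip{\alpha_i,y'}\pmod\ell$ have a solution if and only if $f$ modulo $\ell$ factors through $\Z^m/R=Q$.
\end{proof}

In particular, whether $\ell$ divides $\ind(F)$ depends only on the levels modulo $\ell$. If $\bar K=W$ and $K$ is infinite, then $K$ is the affine Weyl group of the root system $\{\gamma/d_\gamma\}$, with origin at $y$. So our statements about $\tW$ also apply to $K$. In general, $K$ is a direct product of irreducible finite and affine Weyl groups.

When the root $\alpha$ is understood, we write $[k_1,\dots,k_h]$ for the block of parallel reflections $(s_{\alpha,k_1},\dots,s_{\alpha,k_h})$.

\begin{example}
In type $\widetilde A_1$ the tuples $[1,0,0,0]$ and $[2,1,1,1]$ are full and have product $\tau_{\alpha^\vee}$. They have different numbers of odd levels, so they are not equivalent. Hence the type cannot be omitted from Theorem I.
\end{example}

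\subsection{Previous results}
We use two lemmas of Carter \cite[Lemmas 2 and 3]{Ca}. In a finite Weyl group, a factorization is shortest if and only if its roots are linearly independent. These roots then span the orthogonal complement of the fixed space of the product. Together with \cite[Theorem 1.1]{BGRW}, this gives:

\stated{A}{In a finite Weyl group of rank $r$, two full tuples of length $r$ with the same product are Hurwitz equivalent.}

Let $G$ be $W$ or $\tW$, and fix a chamber $C$ of $G$. For a reflection $t$, let $a_t$ be the affine function which vanishes on the wall of $t$, has gradient of length one, and is positive on $C$. The following is a special case of \cite[Theorem 4.4]{Dy}.

\stated{B}{Let $X$ be a set of reflections generating $G$. Suppose that for all $t\ne u$ in $X$ the gradients of $a_t$ and $a_u$ have inner product $-\cos(\pi/h)$ for some $h\in\{2,3,\dots,\infty\}$. Then $X$ is the set of reflections in the walls of $C$.}

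\section{Normal forms}\label{normal}

\subsection{Products with a fixed point}

\begin{proposition}\label{fixed}
Let $G$ be $W$ or $\tW$, and let $S$ be the set of reflections in the walls of a chamber $C$. Let $x$ lie in the closure of $C$, and let $I\subseteq S$ consist of the reflections fixing $x$. If $F$ is full in $G$ and $\pi(F)$ fixes $x$, then
$$F\sim(F_0,s_1,s_1,\dots,s_k,s_k),\qquad\ip{F_0}=\ip{I},\qquad\{s_1,\dots,s_k\}=S\setminus I .$$
\end{proposition}

\begin{proof}
Choose $o\in C$ such that $3|o-x|$ is smaller than the distance from $x$ to every wall not containing $x$. By Lemma \ref{peak} of the Appendix, $F$ is equivalent to a tuple $(F_0,u_1,u_1,\dots,u_k,u_k)$ in which the entries of $F_0$ fix $x$. Choose one with $k$ minimal, so that no $u_i$ fixes $x$. Subject to this, choose it with $\sum a_{u_i}(o)$ minimal, which is possible because the walls are locally finite. Let $X$ consist of the $u_i$ and of the reflections in the walls of the chamber of $\ip{F_0}$ containing $o$.

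Suppose that $t\ne u$ in $X$ have gradients with inner product $\kappa>0$, and that $a_t(o)\le a_u(o)$. They cannot both belong to $\ip{F_0}$. The walls through $x$ are closer to $o$ than all other walls, so $u$ is one of the $u_i$. Also $\kappa a_t(o)<a_u(o)$, because $\kappa=1$ occurs only for parallel walls. By \eqref{pair} we can replace $(u,u)$ by $(tut,tut)$, and
$$a_{tut}(o)=|a_u(o)-2\kappa a_t(o)|<a_u(o).$$
This contradicts our choice.

So none of the inner products is positive. Since $G$ is crystallographic, they are of the form $-\cos(\pi/h)$ with $h\in\{2,3,4,6,\infty\}$. Theorem B gives $X=S$. The elements of $X$ fixing $x$ are exactly those coming from $F_0$, and the result follows.
\end{proof}

\subsection{Products without fixed points}

\begin{proposition}\label{free}
Let $w\in\tW$ have no fixed point. There are a simple system of $\Phi$, a simple root $\alpha$ and an integer $c\ne0$ with the following property. Let $P$ be generated by the reflections in the other simple roots. Then every full factorization of $w$ is equivalent to a tuple
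\begin{equation}\label{shape}
(F_1,B),\qquad\ip{\bar F_1}=P,\qquad B=(s_{\alpha,k_1},\dots,s_{\alpha,k_{2j}}),\quad j\ge1 .
\end{equation}
Every factorization of $w$ of this shape satisfies $\pi(B)=\tau_{c\alpha^\vee}$.
\end{proposition}

\begin{proof}
The vector $w(0)$ is not in the image of $1-\bar w$, so $\bar w$ fixes a vector $x$ with $\ip{x,w(0)}\ne0$. Choose a simple system for which $x$ is dominant. Some fundamental weight $\omega$ occurring in $x$ satisfies $c:=\ip{\omega,w(0)}\ne0$. Let $\alpha$ be the corresponding simple root. The stabilizer of $x$ in $W$ fixes $\omega$, so we can apply Proposition \ref{fixed} to the linear part of the factorization and the point $\omega$. This gives \eqref{shape}.

Finally, $\pi(B)=\tau_{c'\alpha^\vee}$ for some $c'$. The entries of $F_1$ preserve the function $\ip{\omega,\cdot}$, so $c'=c$.
\end{proof}

\section{The elementary transformations in terms of levels}\label{trans}

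\subsection{Transformations inside a parallel block}
A Hurwitz move replaces $[k,l]$ by $[2k-l,k]$, that is, it adds $k-l$ to both levels. We call this move and its inverse \emph{twists}. On the differences $(x,y)=(k_1-k_2,k_2-k_3)$ of a block $[k_1,k_2,k_3]$, the two twists act by $(x,y)\mapsto(x,y+x)$ and $(x,y)\mapsto(x-y,y)$. These maps generate $\mathrm{SL}_2(\Z)$. So the differences can be brought to $(0,g)$ and also to $(g,0)$, where $g=\gcd(x,y)$. In particular, every block $B$ of length $2j$ with product $\tau_{c\alpha^\vee}$ satisfies
\begin{equation}\label{euclid}
B\sim[a_1,a_1,\dots,a_{j-1},a_{j-1},\,b+c,\,b]
\end{equation}
for some integers $a_i$ and $b$.

\begin{lemma}\label{four}
Let $\gcd(a-b,c)=1$. If $k\equiv a\pmod2$, or if $c$ is even, then $[a,a,b+c,b]$ is equivalent to a block containing the doubled pair $[k,k]$.
\end{lemma}

\begin{proof}
Using the last three entries, transform the block into two pairs $(X,Y)$ with $\pi(Y)=\tau_{\alpha^\vee}$. Two applications of \eqref{block} give
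$$(X,Y)\sim\big(\tau_{\alpha^\vee}X\tau_{\alpha^\vee}^{-1},\ \pi(X)Y\pi(X)^{-1}\big).$$
This adds $2$ to the levels of $X$ and some integer to those of $Y$. By twisting $Y$ we can make that integer equal to $2$. Adding $2$ to all levels commutes with Hurwitz moves, so it preserves the whole orbit. This proves the claim for $k\equiv a$.

We can also make the differences of the last three entries equal to $(1,0)$. The block then becomes $[a,a-c,a-c-1,a-c-1]$. If $c$ is even, this supplies the other parity.
\end{proof}

\subsection{Slides}
Let $F$ be as in Section \ref{levels}. Let $B$ be a tuple with product $\tau_\lambda$, where $\ip{\gamma,\lambda}\in\Z$ for all roots $\gamma$. In this subsection $V$ may be replaced by any larger Euclidean space. Put $g_i=t_{i+1}\cdots t_m$ and $r_i=g_i^{-1}t_ig_i$. Then $r_i$ is a reflection with root $\gamma_i$, and the $r_i$ generate $\ip{F}$. Let $\delta_1,\dots,\delta_m$ be the standard basis of $\Z^m$.

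\begin{lemma}\label{slide}
For every $i$ we have $(F,B)\sim\big(F-\ip{\gamma_i,\lambda}\delta_i,\ r_iBr_i\big)$.
\end{lemma}

\begin{proof}
Use \eqref{block} to move $B$ to the left of $t_i$ without changing the entries of $F$. It becomes $t_ig_iBg_i^{-1}t_i$, with product the translation by $\bar t_i\bar g_i\lambda$. Move this block, unchanged, to the right of $t_i$. This adds $\ip{\alpha_i,\bar t_i\bar g_i\lambda}=-\ip{\gamma_i,\lambda}$ to the level of $t_i$. Finally move it to the end without changing the other entries, which conjugates it by $g_i^{-1}$.
\end{proof}

We call this transformation the \emph{slide} over $t_i$. It replaces $\lambda$ by $s_{\gamma_i}\lambda$. A sequence of slides which returns $\lambda$ to itself is a \emph{loop}. A loop changes the levels of $F$ by an element of $N(F)$. This element depends on the roots, on $\lambda$ and on the sequence of indices, but not on the levels. Concatenating loops adds these elements, and reversing a loop changes the sign. So they form a subgroup $N_\lambda\subseteq N(F)$, and $N_{c\lambda}=cN_\lambda$ for every integer $c\neq0$.

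\begin{lemma}\label{loops}
Let $\ell$ be a prime. Suppose that every root of $\ip{\bar F}$ is conjugate under $\ip{\bar F}$ to a root $\gamma$ with $\ell\nmid\ip{\gamma,\lambda}$. Then $[N(F):N_\lambda]$ is finite and prime to $\ell$.
\end{lemma}

\begin{proof}
Suppose not. Since $N(F)$ is a direct summand of $\Z^m$, there is then a linear form $\chi\colon\Z^m\to\Z$ with $\chi(N_\lambda)\subseteq\ell\Z$ and $\chi(N(F))\not\subseteq\ell\Z$.

Let $K$ be generated by the reflections in the hyperplanes $\ip{\gamma_i^\vee,x}=\chi(\delta_i)$. It is a subgroup of the affine Weyl group of $\Phi^\vee$. Its $i$-th generator acts on the affine functions $\ip{\mu,\cdot}-k$ by
$$(\mu,k)\longmapsto\big(s_{\gamma_i}\mu,\ k-\ip{\gamma_i,\mu}\chi(\delta_i)\big).$$
So if a loop changes the levels by $\nu$, the corresponding word in these generators sends $(\lambda,0)$ to $(\lambda,\chi(\nu))$.

Apply Lemma \ref{structure}(1) to $K$, and write $d_\gamma$ for the integer attached to $\gamma^\vee$. A word for the translation by $d_\gamma\gamma$ defines a loop with $\chi(\nu)=d_\gamma\ip{\gamma,\lambda}$. By the hypothesis, $\ell$ therefore divides every $d_\gamma$. Hence $\chi(\delta_i)\equiv\ip{\gamma_i^\vee,y}\pmod\ell$ for all $i$. This gives $\chi(N(F))\subseteq\ell\Z$, a contradiction.
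\end{proof}

\section{Reduction of a factorization}\label{red}

\subsection{Adjusting the generated subgroup}

\begin{lemma}\label{global}
Let $\bar F$ be full in $W$, and let $N_0$ have finite index in $N(F)$. Suppose that for each prime $\ell$ there is $\nu\in N_0$ with $\ell\nmid\ind(F+\nu)$. Then $F+\nu$ is full in $\tW$ for some $\nu\in N_0$.
\end{lemma}

\begin{proof}
Let $w=\pi(F)$ and $r=\dim V$, and let $z$ be the dimension of the fixed space of $\bar w$. We first compute the rank of the image of $N(F)$ in $\operatorname{Hom}(R,\Z)$. A real vector $\nu$ vanishes on $R$ if and only if $\nu_i=\ip{\alpha_i,y}$ for a unique $y\in V$. In this case $F+\nu=\tau_yF\tau_y^{-1}$, and this tuple has product $w$ exactly when $\bar wy=y$. So the rank is $m-r-z$. It is even, because $(-1)^m=\det\bar w=(-1)^{r-z}$.

If $p>1$, replace $F$ by a tuple $F+\nu$, $\nu\in N_0$, of index prime to $p$, and replace $N_0$ by $pN_0$. The hypothesis still holds, and now all the indices are prime to $p$. Put $v(\nu)=(f+\nu)|_R$. By Lemma \ref{structure}(3) we need $\nu\in N_0$ such that no prime $\ell\ne p$ divides $v(\nu)$. Each of these primes can be avoided separately.

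If $v$ is constant, we are done. Otherwise $N_0|_R$ has rank at least two. Choose a nonzero $v_1\in N_0|_R$. By the Chinese remainder theorem, $v$ takes a value $v_0$ which is divisible by no prime $\ell\ne p$ dividing $v_1$. This is a congruence condition, so we can also take $v_0$ linearly independent of $v_1$. Then $v_0,v_1$ are dependent modulo $\ell$ for only finitely many $\ell\ne p$, and they never both vanish modulo $\ell$. A second application of the Chinese remainder theorem gives $k\in\Z$ such that no $\ell\ne p$ divides $v_0+kv_1$.
\end{proof}

\begin{lemma}\label{lift}
Let $F'$ be full in $\tW$. Let $E$ be a full tuple in $W$ with the same product and type as $\bar F'$. Then $E$ is the linear part of a full tuple in $\tW$ with product $w=\pi(F')$.
\end{lemma}

\begin{proof}
Fix a prime $\ell$, and count the lifts of $E$ to tuples of reflections modulo $\Lambda_\ell$. Each entry has $\ell$ lifts, except that an entry with short root has only one when $\ell=p$. By \eqref{product}, the products of the lifts are equally distributed over the elements of $\tW/\Lambda_\ell$ above $\bar w$. So $E$ and $\bar F'$ have the same number of lifts with product $w\Lambda_\ell$.

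Each group $\tW(y,\ell)/\Lambda_\ell$ maps isomorphically onto $W$. It therefore contains exactly one lift of $E$ and is generated by it. This lift has product $w\Lambda_\ell$ if and only if $w\in\tW(y,\ell)$. Hence the number of lifts with product $w\Lambda_\ell$ lying in one of these groups is also the same for $E$ and for $\bar F'$.

Since $F'$ lies in none of these groups, $E$ has a lift $F$ lying in none of them, with $\pi(F)\in w\Lambda_\ell$. The lattice $\Lambda_\ell$ is generated by the $\ell\gamma_i^\vee$ if $\ell\ne p$, and by the $\gamma_i$ if $\ell=p$. So by \eqref{product} we can make $\pi(F)=w$ without changing $F$ modulo $\Lambda_\ell$. Then $\ell\nmid\ind(F)$. As $\ell$ was arbitrary, Lemma \ref{global} applies with $N_0=N(F)$.
\end{proof}

\begin{lemma}\label{match}
Let $F,F'$ have the same product and the same roots, with $\bar F$ full in $W$. Let $q\ne0$ be an integer such that no prime divisor of $q$ divides $\ind(F)$ or $\ind(F')$. If $q$ is even, assume that $F$ and $F'$ have the same multiset of $\tW$-conjugacy classes. Then for some $\nu\in qN(F)$ the tuples $F+\nu$ and $F'$ generate the same subgroup and have the same type.
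\end{lemma}

\begin{proof}
Write $N=N(F)$, $F'=F+\nu'$ with $\nu'\in N$, and $K=\ip{F'}$. If $K$ is finite, then $q=\pm1$ and we take $\nu=\nu'$. Otherwise $d=d(K)$ is positive and prime to $q$. Put $M=2d$ if $q$ is odd and $M=d$ if $q$ is even. The set
$$\mathcal C=qN\cap(\nu'+MN)$$
is a coset of $qMN$, and $\ip{F+\nu}\subseteq K$ for all $\nu\in\mathcal C$.

If $\ell\mid q$, then for each $\nu\in\mathcal C$ the index of $\ip{F+\nu}$ in $\tW$, and hence in $K$, is prime to $\ell$. If $\ell\nmid q$, choose $\nu\in qN\cap(\nu'+\ell MN)$. Then $F+\nu$ agrees with $F'$ modulo $\ell\Lambda_K$, so again the index in $K$ is prime to $\ell$. Lemma \ref{global}, applied to the affine Weyl group $K$, gives $\nu\in\mathcal C$ with $\ip{F+\nu}=K$.

It remains to compare the types. If $q$ is odd, corresponding levels of $F+\nu$ and $F'$ differ by multiples of $2d$. So corresponding entries are conjugate in $K$.

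If $q$ is even, then $F+\nu$ has the same $\tW$-conjugacy classes as $F$. It suffices to show that two reflections of $K$ which are conjugate in $\tW$ are conjugate in $K$. As $\bar K=W$, we may assume that they are $s_{\gamma,k}$ and $s_{\gamma,l}$. Then $k-l$ lies in $\ip{\gamma,\Lambda}$ and in $d_\gamma\Z$. So both $d(k-l)$ and $2(k-l)$ lie in $\ip{\gamma,\Lambda_K}$. Since $d$ is odd, so does $k-l$.
\end{proof}

\subsection{A block of two parallel reflections}
In the rest of this section $\alpha$, $P$ and $c$ are as in Proposition \ref{free}.

\begin{proposition}\label{two}
Let $F=(F_1,[b+c,b])$ be full in $\tW$, with $\ip{\bar F_1}=P$.
\begin{enumerate}
\item For every $b'\in\Z$ there is $\nu$ with $F\sim(F_1+\nu,[b'+c,b'])$.
\item There is $q\ne0$, depending only on $c$ and on the roots of $F$, such that $F\sim(F_1+\nu,[b+c,b])$ for all $\nu\in qN(F_1)$, and such that no prime divisor of $q$ divides $\ind(F_1,s_{\alpha,b+c})$.
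\end{enumerate}
\end{proposition}

\begin{proof}
The orbit of a root of $P$ spans the corresponding irreducible component, and the Dynkin diagram of $\Phi$ is connected. So every root of $P$ is $P$-conjugate to a root $\gamma$ not orthogonal to $\alpha$. For such a root,
\begin{equation}\label{cartan}
\begin{aligned}
|\ip{\alpha,\gamma^\vee}|&=p\ \text{ if $\alpha$ is long and $\gamma$ is short,}\\
|\ip{\gamma,\alpha^\vee}|&=p\ \text{ if $\gamma$ is long and $\alpha$ is short,}
\end{aligned}
\end{equation}
and in all other cases these numbers are equal to $1$.

We slide the block $[b+c,b]$, for which $\lambda=c\alpha^\vee$. Slides do not change the levels of $F_1$ modulo $c$. So a loop conjugates the block by an element which is congruent modulo $c\Lambda$ to the corresponding word $h$ in the original reflections $r_i$. Thus it adds to $b$ an integer congruent to $\ip{\alpha,h(0)}$ modulo $c$. Twists add multiples of $c$ to $b$ and leave $F_1$ unchanged.

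(1) Let $K=\ip{F_1}$. By the above, we can add to $b$ any element of $c\Z+\ip{\alpha,\Lambda_K}$. Suppose this group is contained in $\ell\Z$ for a prime $\ell$. Take $y$ and $d_\gamma$ for $K$ as in Lemma \ref{structure}(1). After adding to $y$ a vector fixed by $P$ we have $\ip{\alpha,y}=b$, and then $y$ is a coweight. By \eqref{cartan}, $\ell$ divides $d_\gamma$ unless $\ell=p$ and $\gamma$ is short. So all entries of $F$ lie in $\tW(y,\ell)$. This is impossible because $F$ is full.

(2) Put $\iota=[N(F_1):N_{\alpha^\vee}]$. By Lemma \ref{loops} and \eqref{cartan}, $\iota=1$ if $\alpha$ is long, and $\iota$ is a power of $p$ if $\alpha$ is short. Let $q=c^2\iota$. Running any loop $|c|$ times adds a multiple of $c$ to $b$, which can be undone by twists. So we can change the levels of $F_1$ by any element of $c^2N_{\alpha^\vee}\supseteq qN(F_1)$ while keeping $b$.

If $\ell\mid q$, then $c\alpha^\vee\in\Lambda_\ell$. So a group $\tW(y,\ell)$ containing $F_1$ and $s_{\alpha,b+c}$ would also contain $s_{\alpha,b}$. As $F$ is full, there is no such group, and Lemma \ref{structure}(2) gives the last claim.
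\end{proof}

\subsection{A longer block}

\begin{proposition}\label{long}
Let $F,F'$ be full factorizations of $w$ of the same type, both of the shape \eqref{shape} with $j\ge2$. Then some reflection is removable from both.
\end{proposition}

\begin{proof}
Put the block of $F$ in the form \eqref{euclid}, and choose one of its doubled pairs $[a,a]$. The other entries of $F$ generate a group $K$ with $\bar K=W$. Take $y$ and $d=d_\alpha$ as in Lemma \ref{structure}. Then $d\mid c$ and $b\equiv\ip{\alpha,y}\pmod d$. If a prime $\ell$ divided both $a-b$ and $d$, it would divide $d(K)$, and $F$ would lie in $\tW(y,\ell)$. Therefore
$$\gcd(a-b,d)=1 .$$
By \eqref{pair} we may add to $a$ any element of $\ip{\alpha,\Lambda_K}$, in particular any multiple of $2d$.

\emph{Case 1: $\ip{\alpha,\Lambda}=\Z$.} There is a long root $\gamma$ with $\ip{\alpha,\gamma^\vee}=1$, so $d(K)\in\ip{\alpha,\Lambda_K}$. We claim that $d(K)=d$. This is clear if $\alpha$ is long. If $\alpha$ is short, then $s_{\alpha,a}\in\tW(y,p)$, so $K\not\subseteq\tW(y,p)$. Then $p\nmid d(K)$, and the claim follows from $d\mid d(K)\mid pd$.

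So we may add any multiple of $d$ to $a$. By the Chinese remainder theorem we can arrange that $\gcd(a-b,c)=1$. If $c$ is odd, we can also prescribe the parity of $a$. By Lemma \ref{four}, every $s_{\alpha,k}$ is removable from $F$. The same holds for $F'$.

\emph{Case 2: $\ip{\alpha,\Lambda}=2\Z$.} Now $\Phi$ has type $C_r$ and $\alpha$ is its only long simple root. The reflections with long root form two conjugacy classes, distinguished by the parity of the level. Both classes occur in $F$, and they occur only in the block.

Suppose $c$ is even. Then we can choose the pair with $a-b$ odd. Adding a multiple of $2d$ to $a$, we get $\gcd(a-b,c)=1$. By Lemma \ref{four}, every $s_{\alpha,k}$ is removable from $F$, and likewise from $F'$.

Suppose $c$ is odd. Then the last two levels in \eqref{euclid} have opposite parities, so the type determines the parities of the doubled pairs. Choose pairs of the same parity in $F$ and in $F'$. We again reach $\gcd(a-b,c)=1$ without changing the parity of $a$. Every $s_{\alpha,k}$ with $k$ of this parity is then removable from both tuples.
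\end{proof}

\section{Proof of the main results}\label{proofs}

In all three theorems the conditions are necessary, and we prove that they are sufficient. We begin with the linear parts.

\begin{proposition}\label{finite}
Two full tuples $E,E'$ in $W$ with the same product and type are Hurwitz equivalent.
\end{proposition}

\begin{proof}
We use induction on the length $m$. If $m=\dim V$, this is Theorem A. If the product fixes a nonzero vector, Proposition \ref{fixed} gives a reflection removable from both tuples, and Remark \ref{delete} applies.

Suppose that $m>\dim V$ and that the product fixes only $0$. The roots of $E'$ are dependent, so we can choose a lift $F'$ whose level vector does not vanish on $R(F')$. By Lemma \ref{structure}(3), the group $K=\ip{F'}$ is infinite. Lemma \ref{lift}, applied to $K$, gives a lift $F$ of $E$ which generates $K$ and has the same product as $F'$.

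This product has a fixed point, because its linear part does not have the eigenvalue $1$. Apply Proposition \ref{fixed} in $K$. Here $I\ne S$, since stabilizers of points are finite. So the orbits of $F$ and $F'$ contain tuples with a common doubled pair $(s,s)$. Then $\bar s$ is removable from $E$ and from $E'$, and Remark \ref{delete} applies.
\end{proof}

\begin{proof}[Proof of Theorem I]
The subgroup generated by the two tuples is a direct product of irreducible finite and affine Weyl groups. Entries in different factors commute, so they can be sorted by Hurwitz moves and the factors can be treated separately. Proposition \ref{finite} deals with the finite factors.

It remains to consider full tuples $F,F'$ in an irreducible group $\tW$, with the same type and the same product $w$. We use induction on their length, for all $\tW$ at once.

If $w$ has a fixed point, Proposition \ref{fixed} gives a reflection removable from both tuples, and Remark \ref{delete} applies.

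Suppose $w$ has no fixed point. Bring $F$ to the shape \eqref{shape}. By Proposition \ref{finite} we can apply Hurwitz moves to $F'$ until $\bar F'=\bar F$, and we choose the same roots for both tuples. Then $F'$ also has the shape \eqref{shape}, with the same $j$ and $c$. If $j\ge2$, we conclude by Proposition \ref{long} and Remark \ref{delete}.

Let $j=1$. By Proposition \ref{two}(1) we may assume that
$$F=(F_1,[b+c,b]),\qquad F'=(F_1',[b+c,b]).$$
Delete the last entry, obtaining $E=(F_1,s_{\alpha,b+c})$ and $E'=(F_1',s_{\alpha,b+c})$. These tuples have the same roots, the same product and the same multiset of $\tW$-conjugacy classes. Their linear part is full in $W$. Since $\alpha$ is not in the span of the roots of $P$, we have $N(E)=N(F_1)\times\{0\}$.

Take $q$ from Proposition \ref{two}(2). No prime divisor of $q$ divides $\ind(E)$ or $\ind(E')$. By Lemma \ref{match} there is $\nu\in qN(E)$ such that $E+\nu$ and $E'$ generate the same subgroup and have the same type. This subgroup is an irreducible finite or affine Weyl group. So $E+\nu\sim E'$, by Proposition \ref{finite} or by induction. Restoring the deleted entry and using Proposition \ref{two}(2), we get
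$$F\sim(E+\nu,s_{\alpha,b})\sim(E',s_{\alpha,b})=F' .\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem II]
Let $F,F'$ be shortest factorizations of $w$ generating the same subgroup. We may again treat the irreducible factors of this subgroup separately. For a finite factor, the result follows from Carter's lemmas and Theorem A. So let $F,F'$ be full in $\tW$. By Theorem I it suffices to show that they have the same type. Note that no tuple in their orbits contains a doubled pair.

Apply Proposition \ref{fixed} to $\bar F$ and a generic fixed vector of $\bar w$. By Carter's lemmas, the roots of $I$ span the image of $1-\bar w$. We find that $F$ is equivalent to a tuple $F_0$ with $\ip{\bar F_0}=\ip{I}$, followed by one parallel block for each element of $S\setminus I$. By \eqref{euclid}, each block has length two.

The vector $\pi(F_0)(0)$ lies in the image of $1-\bar w$, so $\pi(F_0)$ has a fixed point. By Lemma \ref{peak}, $\ip{F_0}$ fixes this point and is therefore finite. As $F_0$ is a shortest factorization, it has $|I|$ entries. The same holds for $F'$, so $\bar F_0\sim\bar F_0'$ by Theorem A. Thus $\bar F$ and $\bar F'$ have the same type. This finishes the proof unless $\Phi$ has type $C_r$.

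In type $C_r$, both classes of reflections with long root occur in $F$. Suppose the long simple reflection belongs to $I$, and lies in a component of type $C_k$. Exactly $k$ entries of $\bar F_0$ belong to this component, and $k-1$ entries with short root are needed to generate its quotient $\mathfrak S_k$. Then $F$ has at most one entry with long root, a contradiction. So the long simple reflection is not in $I$. Hence $F$ has exactly two entries with long root, one in each class, and so does $F'$.
\end{proof}

\begin{proof}[Proof of Theorem III]
Write
$$G(de,e,n)=\mathfrak S_n\ltimes\Big\{\lambda\in(\Z/de)^n:\sum\lambda_i\in e\Z/de\Big\}.$$
The reflections are the $s_{\alpha,k}$ with $\alpha=\varepsilon_i-\varepsilon_j$ and $k\in\Z/de$, together with the diagonal reflections $\tau_{c\varepsilon_i}$, where the \emph{weight} $c\in e\Z/de$ is nonzero.

The non-diagonal entries of a tuple form a graph on $\{1,\dots,n\}$, whose components can be treated separately. For a connected graph, conjugate by a diagonal matrix so that the edges of a spanning tree have level zero. The tuple then generates $G(d'e',e',n)$. Here $d'$ is the order of the group generated by the weights, and $d'e'$ is the order of the group generated by the weights and the levels. So we may assume that $F,F'$ are full in $G(de,e,n)$. We may also assume $n\ge2$, since the group is abelian for $n=1$.

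Move the diagonal entries to the right. They commute with each other, and by slides each of them can be brought to the form $\tau_{c\varepsilon_1}$. The type determines the weights. So we may assume that $F=(F_1,D)$ and $F'=(F_1',D)$, where $D$ consists of all the diagonal entries. By Proposition \ref{finite} for $\mathfrak S_n$, we may also assume that $F_1$ and $F_1'$ have the same roots.

Let $\tW$ be of type $\widetilde A_{n-1}$. By \eqref{product} we can lift $F_1,F_1'$ to tuples $E,E'$ in $\tW$ with the same product. Reduction modulo $e$ maps $G(de,e,n)$ onto $\tW/e\Lambda$ and kills $D$. So no prime divisor of $e$ divides $\ind(E)$ or $\ind(E')$. If $e$ is even, then $E$ and $E'$ have the same multiset of $\tW$-conjugacy classes. Indeed, for $n\ge3$ there is only one class, and for $n=2$ the classes of non-diagonal reflections in both groups are given by the parity of the level. Lemma \ref{match} with $q=e$ and Theorem I now give $\nu\in eN(E)$ with $E+\nu\sim E'$. Hence $(F_1+\nu,D)\sim F'$.

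It remains to show that $(F_1+\nu,D)\sim F$. Every root is conjugate to $\varepsilon_1-\varepsilon_2$, so $N_{\varepsilon_1}=N(E)$ by Lemma \ref{loops}. A loop returns a diagonal entry $\tau_{c\varepsilon_1}$ to itself. Thus for each weight $c$ occurring in $D$ we can change the levels of $F_1$ by any element of $cN(E)$, without changing $D$. The weights generate $e\Z/de$, because the sum of the coordinates defines a homomorphism from $G(de,e,n)$ onto this group which kills the non-diagonal reflections. So every change in $eN(E)$ can be made modulo $de$, and the proof is complete.
\end{proof}

\section*{APPENDIX}
\section{Shortening a factorization (after Wegener and Yahiatene)}

The argument below is the one given in \cite{WY} in terms of the Bruhat graph. We rewrite it with Euclidean distances, in the form needed above.

\begin{lemma}\label{peak}
Let $F$ be a tuple of reflections in $W$ or $\tW$ whose product $w$ fixes a point $x$. Then $F$ is equivalent to a tuple of reflections fixing $x$, followed by doubled pairs.
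\end{lemma}

\begin{proof}
Choose a point $o$ on no wall, such that $3|o-x|$ is smaller than the distance from $x$ to every wall not containing $x$. Let $y$ be a point on no wall and $t$ a reflection. Then $|ty-o|<|y-o|$ if the wall of $t$ separates $y$ from $o$, and $|ty-o|>|y-o|$ otherwise.

Consider the tuples equivalent to $F$ which consist of a block $(t_1,\dots,t_k)$ followed by doubled pairs. Put $y_0=o$ and $y_i=t_iy_{i-1}$. Choose such a tuple with $k$ minimal and, subject to this, with $\sum|y_i-o|$ minimal. This is possible because the orbit of $o$ is discrete.

Suppose that some $y_i$ is farther from $o$ than both $y_{i-1}$ and $y_{i+1}$. We have $t_i\ne t_{i+1}$ by the minimality of $k$. So at least two walls of the dihedral group $H=\ip{t_i,t_{i+1}}$ separate $y_i$ from $o$. Reflect $y_i$ in a separating wall of its $H$-chamber, and then reflect the image in a wall which still separates it from $o$. The resulting point is closer to $o$ than $y_i$. It has the form $uy_{i-1}$ for a reflection $u\in H$.

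The first entries in the Hurwitz orbit of $(t_i,t_{i+1})$ are the elements $(t_it_{i+1})^ht_i$ with $h\in\Z$, and these are all the reflections of $H$. So we can replace $y_i$ by $uy_{i-1}$ without changing the other points. This contradicts our choice.

Hence the distances $|y_i-o|$ increase with $i$. They are bounded by $|y_k-o|=|w^{-1}o-o|\le2|o-x|$. The wall of $t_i$ contains the midpoint of $y_{i-1}$ and $y_i$, so it passes within $3|o-x|$ of $x$. By the choice of $o$, it contains $x$.
\end{proof}

\begin{thebibliography}{BGRW}

\bibitem[AA]{AA} D. Avella-Alaminos, \emph{Derived classification of gentle algebras with two cycles}, Bol. Soc. Mat. Mexicana (3) 14 (2008), 177--216.

\bibitem[BGRW]{BGRW} B. Baumeister, T. Gobet, K. Roberts, P. Wegener, \emph{On the Hurwitz action in finite Coxeter groups}, J. Group Theory 20 (2017), 103--131.

\bibitem[Be]{Be} E. Berger, \emph{Hurwitz equivalence in dihedral groups}, Electron. J. Combin. 18 (2011), P45.

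\bibitem[Bo]{Bo} N. Bourbaki, \emph{Lie groups and Lie algebras, Chapters 4--6}, Springer, 2002.

\bibitem[Ca]{Ca} R. W. Carter, \emph{Conjugacy classes in the Weyl group}, Compositio Math. 25 (1972), 1--59.

\bibitem[DL]{DL} T. Douvropoulos, J. B. Lewis, \emph{Hurwitz orbits on reflection factorizations of parabolic quasi-Coxeter elements}, Electron. J. Combin. 31(1) (2024); arXiv:2209.00774.

\bibitem[Dy]{Dy} M. Dyer, \emph{Reflection subgroups of Coxeter systems}, J. Algebra 135 (1990), 57--73.

\bibitem[Ga]{Ga} W. Gasch\"utz, \emph{Zu einem von B. H. und H. Neumann gestellten Problem}, Math. Nachr. 14 (1955), 249--252.

\bibitem[Ka]{Ka} V. Kanev, \emph{Hurwitz spaces of Galois coverings of $\mathbb P^1$, whose Galois groups are Weyl groups}, J. Algebra 305 (2006), 442--456.

\bibitem[Kl]{Kl} P. Kluitmann, \emph{Hurwitz action and finite quotients of braid groups}, Contemp. Math. 78 (1988), 299--325.

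\bibitem[Le]{Le} J. B. Lewis, \emph{A note on the Hurwitz action on reflection factorizations of Coxeter elements in complex reflection groups}, Electron. J. Combin. 27(2) (2020), P2.54.

\bibitem[LR]{LR} J. B. Lewis, V. Reiner, \emph{Circuits and Hurwitz action in finite root systems}, New York J. Math. 22 (2016), 1457--1486.

\bibitem[LW]{LW} J. B. Lewis, J. Wang, \emph{The Hurwitz action in complex reflection groups}, Comb. Theory 2 (2022); arXiv:2105.08104.

\bibitem[We1]{We1} P. Wegener, \emph{On the Hurwitz action in affine Coxeter groups}, J. Pure Appl. Algebra 224 (2020), 106308.

\bibitem[We2]{We2} P. Wegener, \emph{The Hurwitz action in the affine symmetric group}, arXiv:2608.26808.

\bibitem[We3]{We3} P. Wegener, \emph{Hurwitz equivalence of reflection factorizations in types $B$ and $D$}, arXiv:2609.27060.

\bibitem[WY]{WY} P. Wegener, S. Yahiatene, \emph{A note on non-reduced reflection factorizations of Coxeter elements}, Algebr. Comb. 3 (2020), 465--469.

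\end{thebibliography}
\end{document}
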